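# A decidability dichotomy for model checking programs with effect handlers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago and Ghyselen proved that MSO model checking is undecidable for HEPCF, which is finitary PCF with deep effect handlers, and decidable when all handlers are generic. We determine the exact boundary. Specify a fragment by listing the permitted handler types and marking each operation clause as abortive, forwarding, tail-resumptive or unrestricted. Handlers that never resume are always permitted. The list determines a graph with weak and strict edges. If no cycle contains a strict edge, every program of the fragment generates a λY-tree, so MSO model checking is decidable. In every other case even termination is undecidable. We also give a single first-order program, with one statement after a one-shot resumption, whose effect tree has an undecidable MSO theory.

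## 1. Previous results and contribution

Ong [2] proved that MSO model checking is decidable for trees generated by higher-order recursion schemes. Equivalently, it is decidable for Böhm trees of closed ground λY-terms over a finite first-order signature [3].

Dal Lago and Ghyselen [1] deduced decidability for finitary PCF with algebraic operations, and for its extension GEPCF by *generic* handlers, whose clauses have the form σ(x;r) ↦ let z = C in r z. They proved undecidability for the calculus HEPCF with arbitrary deep handlers, and also for a variant with a fixed answer type and two operations.

The best later results known to me are these.

* Sekiyama and Unno [4] recover decidability with a type system for answer-type modification (ATM).
* Endo and Terauchi [5] decide reachability for an ATM system with subtyping and higher-order operations. They also show that one active handler suffices for undecidability without ATM.
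* Sekiyama, Dal Lago and Unno [6] add to ATM a polymorphic answer type for operations implemented by tail-resumptive handlers.
* Catozi, Dal Lago and Sekiyama [7] decide reachability for a system of behavioural types.
* Kobayashi [8] gives a simpler undecidability proof.

These results give sufficient conditions for decidability, or particular undecidable classes. Theorem 1 below gives a **necessary and sufficient condition**, testable in polynomial time, for all fragments of HEPCF defined by handler types and clause shapes. Both directions are new.

* The decidable side strictly contains GEPCF. It permits multi-shot and escaping resumptions, higher-order answer types, and unbounded nesting of such handlers. An operation may be forwarded through unboundedly many of them even when its own handler is not tail-resumptive.
* The undecidable side covers *every* remaining fragment, with its handler types prescribed exactly. Earlier reductions choose convenient types and operations.

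The systems of [4–7] use different type disciplines, and ATM accepts some programs that are not HEPCF programs. I do not claim that the decidable side contains these systems.

## 2. The calculus and the results

### 2.1 HEPCF

Types are T, U ::= k | T →_E U. The enumeration type k has the values 0,…,k−1. An *effect* E is a finite set of operations. Each operation σ has a parameter type p_σ ≥ 1 and an arity k_σ ≥ 0, and is *resumable* if k_σ ≥ 1. We identify the finite base types of [1] with enumerations. Our lower bounds never inspect a parameter, so they do not depend on this identification.

    V ::= i | x | λx.C | fix f.V
    C ::= V V′ | return V | let x = C in C′ | case(V; C_0,…,C_{k−1})
        | σ(V; y.C) | H ▹ C

Here H ▹ C means "with H handle C". Typing is as in [1]. A computation has a type and an effect, σ may be called under E only if σ ∈ E, and there is no subeffecting.

A handler H of type (T,E) ⇒ (U,E′) has a clause return x ↦ C_ret, with x : T. For each σ ∈ E it has a clause σ(x;r) ↦ C_σ, with x : p_σ and r : k_σ →_{E′} U. All clause bodies have type U and effect E′. So does H ▹ C, when C has type T and effect E.

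Reduction is deterministic. It is the closure of the following rules under the frames let x = [·] in D and H ▹ [·].

    (λx.C) V                → C[V/x]
    (fix f.V) V′            → V[fix f.V/f] V′                (a fix step)
    case(i; C_0,…)          → C_i
    let x = return V in D   → D[V/x]
    let x = σ(V;y.C) in D   → σ(V; y. let x = C in D)
    H ▹ return V            → C_ret[V/x]
    H ▹ σ(V;y.C)            → C_σ[V/x, (λy. H ▹ C)/r]

We write C; D for a let whose variable is unused. A closed computation *halts* if it reduces to some return V.

A *program* is a closed computation of enumeration type. Its *effect tree* ET(C) is:

* ⊥, if C diverges;
* the leaf return_i, if C →\* return i;
* σ_b(ET(C′[0/y]),…,ET(C′[k_σ−1/y])), if C →\* σ(b; y.C′).

If k_σ = 0, the resumption r can never be applied, because the type 0 has no closed value. Replacing r by λy.case(y;), we may assume that it does not occur in such a clause.

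### 2.2 Fragments

A clause σ(x;r) ↦ C_σ may have the following *modes*.

* **abort**: r is not free in C_σ.
* **forward**: C_σ is σ(x; y. r y). This requires σ ∈ E′.
* **tail**: C_σ is generated by the following grammar, where r is not free in V or C:

      D ::= r V | C | let z = C in D | τ(V; y.D) | case(V; D_0,…,D_{k−1})

* **general**: there is no restriction.

A *profile* is a handler type (T,E) ⇒ (U,E′) together with a mode for each resumable σ ∈ E. Other operations have mode abort. A *catch handler* is a handler all of whose operation clauses are abortive.

Let S be a set of profiles in whose types T, U the empty type 0 does not occur. The fragment **HEPCF[S]** consists of the programs in which every handler either conforms to a profile of S or is a catch handler. Programs are given with their type and mode annotations.

The *dependency graph* of S has a vertex (E,σ) for each effect E and each resumable σ ∈ E. A profile of type (T,E) ⇒ (U,E′) contributes these edges out of (E,σ):

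| Mode of σ | Edges |
|---|---|
| abort | none |
| forward | a weak edge to (E′,σ) |
| tail | a weak edge to every vertex (E′,τ) |
| general | a strict edge to every vertex (G,τ) such that G = E′ or G occurs in U |

Call S **stratified** if no cycle contains a strict edge. Loops count as cycles. For finite S, this is decided in polynomial time by computing strongly connected components.

### 2.3 Results

**Theorem 1 (dichotomy).**

(a) If S is stratified, then from each program C of HEPCF[S] one can compute a closed λY-term whose Böhm tree is ET(C). Hence MSO model checking is decidable for HEPCF[S].

(b) If S is not stratified, then halting is Σ⁰₁-complete for the programs of HEPCF[S] of type 1 and effect ∅.

Generic clauses are tail clauses and create no strict edges. So (a) contains the decidability theorem for GEPCF.

**Corollary 2.** Suppose that all answer types U in S are enumerations. Then the dichotomy also holds without free catch handlers, provided the programs in (b) may have a nonempty effect annotation. In particular, halting is undecidable with one operation σ, where p_σ = k_σ = 1, and the single handler type (1,{σ}) ⇒ (1,{σ}).

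The tail mode cannot be widened to clauses that call their resumption directly and exactly once.

**Theorem 3.** There is a fixed program whose effect tree has an undecidable MSO theory, with the following properties. All its functions have argument and result enumeration types. It contains one handler, whose answer type is 1. Every operation clause is forwarding, except one of the form r 0; C with r not free in C.

**Example.** Let E₁ = {yield} and E₂ = {yield, choose}, where both operations have arity 2. Let Incl : (2,E₁) ⇒ (2,E₂) forward yield. Let Search : (2,E₂) ⇒ (2,E₁) forward yield and have the backtracking clause

    choose(x;r) ↦ let u = r 0 in case(u; r 1, return 1).

Both return clauses are the identity. Put

    f = fix f. λz. Search ▹ choose(0; b. yield(b; c. case(c; return b, Incl ▹ f 0))).

Run f 0 under any handler from E₁ to {print} whose answer type mentions neither E₁ nor E₂. That handler may be stateful or multi-shot, and yield crosses unboundedly many multi-shot handlers to reach it.

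The only cycle is the weak cycle between (E₁,yield) and (E₂,yield), so (a) applies. If the profile of Incl is relaxed from forward to tail, the edge (E₁,yield) → (E₂,choose) appears and the fragment becomes undecidable.

## 3. Proof of Theorem 1(a)

We use a tower of continuation monads, an idea from [9, 10] that was applied to handlers in [11]. As in [1], clauses are passed in an environment. The additional ingredient is that the environment at each level carries a transformer of the environment below it. This lets us reinterpret a low-level operation without disturbing the control structure above it.

### 3.1 Ranks

Fix a program, and consider only its finitely many profiles and effects. Treat its catch handlers as having all-abort profiles, which add no edges. Let Σ be its set of operations.

For resumable σ ∈ E, let rk(E,σ) be 1 plus the largest number of strict edges on a path from (E,σ). This is finite by stratification. For other σ ∈ E put rk(E,σ) = −1.

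Let rk E be the maximum of 0 and all rk(E,σ). Let rk U be the maximum of 0 and all rk G with G occurring in U. For each profile of type (T,E) ⇒ (U,E′) we have

    forward σ:   rk(E,σ) ≥ rk(E′,σ)
    tail σ:      rk(E,σ) ≥ rk E′                                   (1)
    general σ:   rk(E,σ) ≥ max(rk E′, rk U) + 1.

### 3.2 The target calculus

The target is the simply typed λY-calculus over one ground type o. Its constants are the tree labels and an auxiliary constant tick : o → o. Equality means convertibility under β, η and YM = M(YM).

For closed M : o, the Böhm tree BT(M) is f(BT(M₁),…,BT(M_p)) if weak head reduction of M reaches f M₁…M_p, and is ⊥ otherwise. We use the standard fact that equal terms have the same Böhm tree.

Every type has the form A₁ → … → A_p → o and contains ⊥ = Y(λx.x). Bold letters denote full argument lists. Put [k] = o^k → o, and write i for its i-th projection. At every type define

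    tick M = λ𝐚. tick (M 𝐚),
    case(z; M_0,…,M_{k−1}) = λ𝐚. z (M_0 𝐚) … (M_{k−1} 𝐚).

Tuples of terms of arbitrary types are definable by

    ⟨M_0,…,M_{k−1}⟩ = λz 𝐚_0 … 𝐚_{k−1}. z (M_0 𝐚_0) … (M_{k−1} 𝐚_{k−1}).

The i-th projection supplies i for z, and ⊥ for the arguments of the other components. It returns M_i. We never use surjective pairing.

Thus we have records, with update written e[σ := M]. Each factor of a product has maps *in* and *out* with out(in z) = z. Pairing a tag with a tuple gives finite sums. Their *match* is a case on the tag, and satisfies the usual equation on injections.

Call F *linear* if F = λc 𝐛. c 𝐍, where c 𝐍 has type o and c is not free in 𝐍. Linear terms are closed under composition. Directly from the definitions,

    a linear F commutes with tick, with case and with match.       (2)

For example, F(case(z; M_0,…)) = case(z; F M_0,…).

### 3.3 The tower

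For a type X, let X⁺ be the sum of X and the types [p_σ] for σ ∈ Σ. Its injections are ok and exc_σ. Let Q_σ = [k_σ] + [1], whose elements we write go y and stop. Define

    R_0 = o,      R_{n+1} = M_n A_{n+1},      M_n X = Env_n → (X → R_n) → R_n.

A record e : Env_n has the fields

    e.σ : [p_σ] → (Q_σ → R_n) → R_n      for σ ∈ Σ,
    e.θ : Env_{n−1} → Env_{n−1}          if n > 0.

Source types are translated by

    k* = [k],      (T →_E U)* = T* → M_{rk E}(U*⁺).

Finally, A_{n+1} is the product of the types M_{rk E′}(U\*⁺), over the profiles with max(rk E′, rk U) = n. These factors involve only M_0,…,M_n. So all these simple types are well defined by induction on n.

Each M_n satisfies the monad laws, with

    ret x = λe κ. κ x,      c ⋆ f = λe κ. c e (λx. f x e κ).

Define lift : M_n X → M_{n+1} X and drop : M_{n+1} X → M_n X by

    lift c = λe κ. (c ∘ e.θ) ⋆ κ,
    drop c = λe κ. c e_id (λx e′ κ′. κ x) e ⊥,

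where e_id.θ is the identity and the other fields of e_id are ⊥.

For −1 ≤ i ≤ n define call_σ^{n,i} v : M_n Q_σ by

    call_σ^{n,−1} v  = ret stop,
    call_σ^{n,n} v   = λe. e.σ v,
    call_σ^{n+1,i} v = lift (call_σ^{n,i} v)      (0 ≤ i ≤ n).

The last equation also holds for i = −1, because lift(ret x) = ret x.

Say that F *carries* c to c′ if F(c ⋆ f) = c′ ⋆ (F ∘ f) for all f. If F carries c to c′ and F′ carries c′ to c″, then F′ ∘ F carries c to c″. By associativity, the linear map (− ⋆ g) carries every c to itself.

**Lemma 4 (relocation).** Let n, n′ ≥ 0. Let ρ, ρ′ : E → {−1,0,1,…} satisfy ρ′ ≤ ρ ≤ n and ρ′ ≤ n′. For every X there is a closed linear term rel : M_n X → M_{n′} X such that rel(ret x) = ret x and, for all σ ∈ E, rel carries call_σ^{n,ρσ} v to call_σ^{n′,ρ′σ} v.

*Proof.* For any Θ : Env_n → Env_n, the map c ↦ c ∘ Θ is linear, preserves ret, and carries c to c ∘ Θ. This is immediate from the definition of ⋆.

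First we move one operation σ from level i to a level j < i. Define Θ_l : Env_l → Env_l for l ≥ i by

    Θ_i e = e[σ := λv. call_σ^{i,j} v e],      Θ_{l+1} e = e[θ := Θ_l ∘ e.θ].

Precomposition with Θ_i turns call_σ^{i,i} v into call_σ^{i,j} v. It fixes the calls of all other operations, since they do not read the field σ.

Precomposition with Θ_{l+1} fixes each call_τ^{l+1,l+1} v, and (lift c) ∘ Θ_{l+1} = lift(c ∘ Θ_l). By induction, precomposition with Θ_n turns call_σ^{n,i} v into call_σ^{n,j} v and fixes the calls of all other operations. Moving the operations one at a time changes ρ into ρ′.

It remains to change n into n′. Both lift and drop are linear and preserve ret. Moreover,

    lift(c ⋆ f)      = λe κ. (c ∘ e.θ) ⋆ (λx. (f x ∘ e.θ) ⋆ κ) = lift c ⋆ (lift ∘ f),
    drop(lift c ⋆ f) = λe κ. c e (λx. drop (f x) e κ)          = c ⋆ (drop ∘ f).

So lift carries c to lift c, and drop carries lift c to c. Since ρ′ ≤ min(n,n′), repeated use of one of them finishes the construction. ∎

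### 3.4 Translation of terms

A computation of type T and effect E is translated to a term of type M_{rk E}(T\*⁺). For σ ∈ E put

    op_σ^E v g = call_σ^{rk E, rk(E,σ)} v ⋆ ĝ,
    where  ĝ w = match w { go y ↦ g y ;  stop ↦ ret(exc_σ v) }.

Thus an operation that is told to stop becomes an exception. The translation is homomorphic on variables, numerals, abstraction, application and case. The other clauses are

    (fix f.V)*        = Y(λf. tick V*)
    (return V)*       = ret(ok V*)
    (σ(V;y.C))*       = op_σ^E V* (λy.C*)
    (let x = C in D)* = C* ⋆ λz. match z { ok x ↦ D* ; exc_σ v ↦ ret(exc_σ v) }
    (H ▹ C)*          = H* C*.

To define H\*, let H have type (T,E) ⇒ (U,E′), and put

    m = rk E′,      n = max(m, rk U),      Z = M_m(U*⁺).

The translated clause bodies have type Z. Since Z is a factor of A_{n+1}, we have in : Z → A_{n+1} and out : A_{n+1} → Z.

Let ρ′σ be −1, rk(E′,σ), m or n+1 according as σ has mode abort, forward, tail or general. By (1), ρ′σ ≤ rk(E,σ). Let rel : M_{rk E} Z → M_{n+1} Z be given by Lemma 4, with ρσ = rk(E,σ).

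Define leaf : T\*⁺ → Z by a match, with

    leaf(ok x)    = C_ret*,
    leaf(exc_σ x) = C_σ*             if σ ∈ E has mode abort,
    leaf(exc_σ x) = ret(exc_σ x)     otherwise.

Tail clauses are installed by run : M_m Z → Z, defined by

    run c = λe κ. c ê (λz. z e κ).

Here ê is e with the field of each tail operation σ of H replaced by

    λx q. C_σ*[(λy e′ κ′. q (go y))/r] e κ.

General clauses are installed by fold : M_{n+1} Z → Z, using back : R_{n+1} → Z:

    back c = run(drop^{n−m}(c ⋆ (ret ∘ out))),
    fold c = back(c e_H (ret ∘ in)).

Here e_H : Env_{n+1} is e_id with the field of each general operation σ of H replaced by

    λx q. ret(in(C_σ*[(λy. back(q (go y)))/r])).

Finally,

    H* c = fold(rel(c ⋆ (ret ∘ leaf))).

The maps run, back, fold and H\* are linear. The translation is well typed and commutes with substitution of values.

**Lemma 5.** We have H\*(ret z) = leaf z. For every σ ∈ E,

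    H*(op_σ^E v g) = C_σ*[v/x, (H* ∘ g)/r].

*Proof.* **Step 1: tail clauses.** Let D be generated by the tail grammar, and let e, κ be fresh variables. Then D\* e κ equals a term in which r occurs only in subterms r N e κ.

This follows by induction on D. It is clear for r V and for C. In the other three cases, unfold ⋆ where it occurs, and use (2) to push the arguments e κ into the branches of the match or case. Consequently, for every h,

    D*[(λy e′ κ′. h y e κ)/r] e κ = D*[h/r] e κ.                   (3)

**Step 2: run.** Unfolding the definitions gives run(ret z) = z and

    run(c ⋆ f) = λe κ. c ê (λw. run (f w) e κ).

If σ is not a tail operation of H and c = call_σ^{m,i} v, then c ê = c e. So run carries c to itself. If σ is a tail operation, the definition of ê and (3) give

    run(call_σ^{m,m} v ⋆ f) = C_σ*[v/x, (λy. run(f (go y)))/r].    (4)

**Step 3: fold.** Let F c = c e_H (ret ∘ in), so that fold = back ∘ F. Since out(in z) = z, we have fold(ret z) = z.

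Since e_H.θ is the identity, F carries lift c to c. Hence, for i ≤ m, the part of fold that precedes run carries call_σ^{n+1,i} v to call_σ^{m,i} v. Step 2 now gives two conclusions.

For forwarded σ, fold carries call_σ^{n+1,ρ′σ} v to call_σ^{m,ρ′σ} v. For tail σ, equation (4) yields

    fold(call_σ^{n+1,ρ′σ} v ⋆ f) = C_σ*[v/x, (λy. fold(f (go y)))/r].   (5)

Equation (5) also holds for general σ. Indeed, back(ret(in z)) = z, and

    F(call_σ^{n+1,n+1} v ⋆ f) = e_H.σ v (F ∘ f)
                              = ret(in(C_σ*[v/x, (λy. fold(f (go y)))/r])).

**Step 4: the handler.** Write H\* = fold ∘ K. Then K(ret z) = ret(leaf z), which proves the first claim. Also,

    H*(op_σ^E v g) = fold(call_σ^{n+1,ρ′σ} v ⋆ (K ∘ ĝ)).

* If σ is tail or general, apply (5) and ĝ(go y) = g y.
* If σ is abortive, the call is ret stop. The result is H\*(ĝ stop) = leaf(exc_σ v) = C_σ\*[v/x].
* If σ is forwarded, the result is call_σ^{m,rk(E′,σ)} v ⋆ (H\* ∘ ĝ). By (2), H\* commutes with the match in ĝ. It also sends ret(exc_σ v) to ret(exc_σ v). So the result is op_σ^{E′} v (H\* ∘ g), which is the required instance of the forwarding clause. ∎

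**Lemma 6.** Let C → C′. If this is a fix step, possibly inside frames, then C\* = tick C′\*. Otherwise C\* = C′\*.

*Proof.* Reduction preserves types and modes and creates no new profiles, so C′\* is defined.

The rules for β, case and let-return are immediate. For fix we have

    (fix f.V)* = tick (V[fix f.V/f])*.

For a let around an operation, use associativity of ⋆, then (2), and the fact that the translated let passes exceptions on unchanged. The two handler rules are Lemma 5. Finally, frames are translated to linear maps, and these commute with tick. ∎

### 3.5 Divergence and the tree

**Lemma 7.** Every infinite reduction of a closed typed computation contains infinitely many fix steps.

*Proof.* This is the usual reducibility argument; compare [12]. Define *good* closed terms by induction on types. Numerals are good. A function is good if its applications to good values are good. The good computations of a given type form the least set containing:

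* return V, for good V;
* σ(b;y.C), whenever all C[i/y] are good;
* every computation whose next step is a fix step;
* every computation that reduces in one step to a good one.

A good computation reaches either a normal form or a fix step.

Let C be good. Induction on its goodness shows that let x = C in D is good, provided D[V/x] is good for all good V. The same induction shows that H ▹ C is good, provided the clauses of H are good for all good arguments. In the operation case, the resumption is good by the induction hypothesis, because its arguments are numerals.

Induction on typing now shows that every term is good under every substitution of good values. A value fix f.V is good by the third clause. Apply this to each term of the infinite reduction. ∎

Let the program have effect E₀. By Lemma 4, choose rel₀ that relocates to M_0 and puts every resumable operation of E₀ at level 0. Put top c = rel₀ c e₀ κ₀. Using case and match, choose e₀ and κ₀ so that, for numerals b, i and σ ∈ E₀,

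    e₀.σ b q    = σ_b (q (go 0)) … (q (go (k_σ−1)))     if k_σ ≥ 1,
    κ₀(exc_σ b) = σ_b                                   if k_σ = 0,
    κ₀(ok i)    = return_i.

Then top is linear, top(ret(ok i)) = return_i, and

    top(op_σ^{E₀} b g) = σ_b (top (g 0)) … (top (g (k_σ−1))).

For a closed computation C of the program's type and effect, let t(C) be top C\* with tick replaced by λx.x. Lemma 6 gives three cases.

* If C →\* return i, then t(C) = return_i.
* If C →\* σ(b;y.C′), then t(C) = σ_b t(C′[0/y]) … t(C′[k_σ−1/y]).
* If C diverges, then by Lemma 7 the Böhm tree of top C\* is an infinite chain of ticks. So top C\* weak-head reduces to tick N₁, then N₁ reduces to tick N₂, and so on. After the replacement, these reductions concatenate to an infinite weak head reduction. Hence BT(t(C)) = ⊥.

By coinduction, BT(t(C)) = ET(C). The construction is effective, so Ong's theorem completes the proof of (a). ∎

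## 4. Proof of Theorem 1(b)

Fix a cycle containing a strict edge. As in [1], we represent n by a computation that performs an operation n times. Weak edges will copy numbers, and strict edges will provide iteration. The main difficulty is that the target effect of a strict edge may occur anywhere in the answer type, including in argument position.

### 4.1 Preliminaries

A type T not containing 0 has a default value: d_k = 0, and d_{A→B} = λx. return d_B. Let Ω = (fix f.f) 0, which diverges.

Let ↑C be C under the catch handler whose return clause is the identity and whose operation clauses are Ω. It can be given any effect. It halts exactly when C does, and with the same value. For a computation C of function type, define the value

    delay(C) = λz. let u = ↑C in u z.

When we define a handler for a given profile, unmentioned operations are forwarded if their mode is forward. Otherwise they get the clause return d_U. This always respects the profile.

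Let w = (G,τ) be a vertex. A closed computation C of effect G *counts 0 at w* if it halts. It *counts n+1 at w* if C →\* τ(b;y.C′) and C′[0/y] counts n at w. If C counts n, so does C; return V.

A *w-marked type* is a type not containing 0, with one distinguished arrow annotated by G. Its *depth* is the number of times the path to that arrow enters the argument side of an arrow.

Put 𝒟₀ = ℕ, and let 𝒟_{j+1} be the powerset of 𝒟_j. Let V be a closed value of a marked type A →_F B of depth j, and let a ∈ 𝒟_j. Define V ⊩ a as follows.

1. If the outermost arrow is marked: V d_A counts a at w.
2. If the mark is in B: V d_A →\* return V′ for some V′ ⊩ a.
3. If the mark is in A: whenever X ⊩ a′, the computation V X halts iff a′ ∈ a.

By determinism we have the following fact.

> **(∗)** If V X and V′ X have a common reduct for every closed X, then V ⊩ a iff V′ ⊩ a. In particular, if C →\* return V and V ⊩ a, then delay(C) ⊩ a.

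The standard marked types are

    N_0(w) = 1 →_G 1,      N_{j+1}(w) = N_j(w) →_∅ 1.

In N_0(w) put zero = λz. return 0 and succ(x) = λz. τ(0; y. x 0). Then zero ⊩ 0, and X ⊩ n implies succ(X) ⊩ n+1.

Notations such as succ(x) stand for *values* with a free variable x. They are composed by substitution, so using them needs no effect.

**Lemma 8.** Let Θ be a w-marked type of depth j. There are values enc(x) : Θ, for x : N_j(w), and dec(x) : N_j(w), for x : Θ, which preserve ⊩. They contain only catch handlers.

*Proof.* Use induction on Θ = A →_F B. In the three cases of the definition of ⊩, take

    1.  enc(x) = λz. (x 0; return d_B)
        dec(x) = λz. (x d_A; return 0)

    2.  enc(x) = λz. return enc_B(x)
        dec(x) = delay(let u = x d_A in return dec_B(u))

    3.  enc(x) = λz. (↑(x dec_A(z)); return d_B)
        dec(x) = λz. (↑(x enc_A(z)); return 0).

In case 1, appending a return preserves the count. Case 2 follows from the induction hypothesis and (∗).

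In case 3, let V ⊩ a and X ⊩ a′. Then dec_A(X) ⊩ a′. So enc(V) X halts iff V dec_A(X) halts, which holds iff a′ ∈ a. The argument for dec is symmetric. ∎

### 4.2 What each edge provides

**Lemma 9.** For a weak edge v → w, the fragment contains a value conv(x) : N_0(w), for x : N_0(v), that preserves ⊩.

*Proof.* Let v = (E,σ) and w = (E′,τ). Take a handler H of the profile producing the edge, with return clause return d_U. Its σ-clause is σ(x;y. r y) in the forward case, and τ(0;y. r 0) in the tail case.

By induction on n, if C counts n at v, then H ▹ C counts n at w. Put

    conv(x) = λz. ((H ▹ (x 0; return d_T)); return 0).   ∎

Let Φ : N_j(w) be a value whose only free variable is x : N_j(w). Say that x.Φ *realises* a function φ : 𝒟_j → 𝒟_j if X ⊩ a implies Φ[X/x] ⊩ φ(a).

An *iterator of depth j from v to w* builds a value it(M, x.Φ, V) : N_j(w) from values M : N_0(v) and Φ, V : N_j(w). The construction must stay in the fragment and commute with substitution. For closed instances it must satisfy:

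> If M ⊩ n, V ⊩ a and x.Φ realises φ, then it(M, x.Φ, V) ⊩ φⁿ(a).

**Lemma 10.** Every strict edge v → w has an iterator of depth 0 or of depth 1.

*Proof.* Let v = (E,σ) and w = (G,τ), and let the profile have type (T,E) ⇒ (U,E′). The type Θ = 1 →_{E′} U contains an arrow annotated by G. Mark it, and let j be the depth. Using Lemma 8, define a handler H of this profile by

    return z ↦ enc(V) 0,
    σ(z;r)   ↦ enc(Φ[dec(λz′. r 0)/x]) 0.

We claim that if C counts n at v, then (λz. H ▹ C) ⊩ φⁿ(a).

For n = 0, the computation H ▹ C reduces to enc(V) 0, and (∗) applies.

Now let C →\* σ(b;y.C′), where C′[0/y] counts n. Then

    H ▹ C →* enc(Φ[dec(R)/x]) 0,      where R = λz′. (λy. H ▹ C′) 0.

By the induction hypothesis and (∗), R ⊩ φⁿ(a). Hence enc(Φ[dec(R)/x]) ⊩ φⁿ⁺¹(a), and (∗) proves the claim. Therefore

    it(M, x.Φ, V) = dec(λz. H ▹ (M 0; return d_T))

is an iterator of depth j.

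If j ≥ 2, we obtain an iterator of depth j−1 by

    it′(M, x.Φ, V) = λz. it(M, κ.(λx. κ Φ), λx. x z) V.

To check this, let X ⊩ c with c ∈ 𝒟_{j−2}. Then (λx. x X) ⊩ P, where P = {a′ ∈ 𝒟_{j−1} : c ∈ a′}. Also κ.(λx. κ Φ) realises the inverse-image map of φ. So it′(M, x.Φ, V) X halts iff a ∈ φ⁻ⁿ(P), that is, iff c ∈ φⁿ(a). This is the required property. Repeat until the depth is 1. ∎

### 4.3 Closing the cycle

**Lemma 11.** The fragment has a function type Num, a relation "V represents n" on its closed values, and constructions with the following properties on closed instances.

1. The value 𝟎 represents 0. If V represents n, the value Suc(V) represents n+1.
2. Suppose that M represents n, that V represents a, and that Φ[X/x] represents φ(i) whenever X represents i, where φ : ℕ → ℕ. Then the value It(M, x.Φ, V) represents φⁿ(a).
3. If C →\* return V and V represents n, then delay(C) represents n.
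4. Let C, D have type 1 and effect ∅, and let V represent n. Then ifz(V,C,D) halts iff either n = 0 and C halts, or n > 0 and D halts.

*Proof.* For X : N_0(w), let test(X,C,D) be X 0 under the catch handler with return clause C and all operation clauses D. If X ⊩ n, it reduces to C when n = 0, and to D otherwise.

Choose an iterator from Lemma 10 for each strict edge of the cycle. An iterator of depth 0 gives a conversion as in Lemma 9, namely conv(x) = it(x, y.succ(y), zero).

**Case 1: all the chosen iterators have depth 0.** Take a strict edge v → w of the cycle. Composing conversions along the rest of the cycle gives a conversion conv from N_0(w) to N_0(v).

Let Num = N_0(w), with ⊩ as the representation relation. Use zero, succ and test, and put It(M, x.Φ, V) = it(conv(M), x.Φ, V). Property 3 is (∗).

**Case 2: some edge v → w has a chosen iterator of depth 1.** We transport predicates backwards around the cycle. For each edge u → u′ of the cycle there is a value co(κ) : N_1(u), for κ : N_1(u′), that preserves ⊩. If the edge has a conversion, take

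    co(κ) = λx. κ conv(x).

Otherwise it has an iterator of depth 1, and we take

    co(κ) = λx. it(x, κ′.(λy. κ′ succ(y)), κ) zero.

In the second case, if κ ⊩ P and x ⊩ n, then the iterated value is related by ⊩ to {i : i+n ∈ P}. So it halts on zero iff n ∈ P, as required.

Composing along the path from w to v gives a map co from N_1(v) to N_1(w).

Let Num = N_2(w). Say that V represents n if V ⊩ {P ⊆ ℕ : n ∈ P}. Put box(y) = λκ. κ y, which represents n when y ⊩ n. Using the iterator of the edge v → w, define

    𝟎             = box(zero)
    Suc(V)        = λκ. V (λy. κ succ(y))
    ifz(V,C,D)    = V (λy. test(y,C,D))
    It(M, x.Φ, V) = λκ. M co(λz. V it(z, κ′.(λy. Φ[box(y)/x] κ′), κ)).

Property 1 is immediate, and property 3 is (∗). For property 4, we have (λy. test(y,C,D)) ⊩ P, where P contains 0 iff C halts, and contains each positive number iff D halts.

For property 2, let κ ⊩ P. The step function given to the iterator realises the inverse-image map of φ. So, if z ⊩ i, the computation V it(z,…,κ) halts iff φⁱ(a) ∈ P. The argument given to M is therefore related by ⊩ to {i : φⁱ(a) ∈ P}. Hence It(M, x.Φ, V) κ halts iff φⁿ(a) ∈ P. ∎

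### 4.4 Simulating a counter machine

Lemma 11 provides iteration but no predecessor. It is classical that pure iteration suffices for primitive recursion [13]. We give a direct construction that extends a partial predecessor by one argument at each machine step.

With z fresh, put

    cond(M,V,V′) = It(M, z.V′, V)
    not(x)       = cond(x, Suc(𝟎), 𝟎)
    odd(x,p)     = It(x, z.not(z), It(p, z.not(z), 𝟎)).

The value cond(M,V,V′) represents the same number as V if M represents 0, and the same number as V′ otherwise. The value odd(x,p) represents the parity of the sum of its arguments.

A closed value d : Num →_∅ Num *computes* δ : ℕ → ℕ if d V returns a representative of δ(n) whenever V represents n. Call d *t-correct* if it computes some δ with δ(n) = max(n−1,0) for all n ≤ t. The value λx. return 𝟎 is 0-correct. Define

    next(p,d) = λx. return cond( It(x, z.delay(d z), p),
                                 cond(odd(x,p), delay(d x), p),
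                                 delay(d x) ).

Suppose that p represents t and d is t-correct. Then δⁿ(t) = max(t−n,0). So next(p,d) computes the function whose value at n is t if n ≥ t and n+t is odd, and is δ(n) otherwise. This function agrees with δ on 0,…,t and sends t+1 to t. Thus next(p,d) is (t+1)-correct.

Take a two-counter machine with initial state 0 and both counters initially zero. Using curried functions of effect ∅, define

    L = fix L. λq a b p d. case(q; C_0,…,C_h).

Write p′ = Suc(p) and d′ = next(p,d). The branch C_q depends on instruction q:

| Instruction | C_q |
|---|---|
| halt | return 0 |
| increment a and go to q₁ | L q₁ Suc(a) b p′ d′ |
| if a = 0 go to q₁, else decrement a and go to q₂ | ifz(a, L q₁ a b p′ d′, L q₂ delay(d a) b p′ d′) |

The instructions for b are symmetric. The program is L 0 𝟎 𝟎 𝟎 (λx. return 𝟎). It belongs to HEPCF[S] and has type 1 and effect ∅.

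Call an argument tuple *valid at time t* if q, a, b represent the configuration after t steps, p represents t, and d is t-correct. At time t both counters are at most t.

Consider the body of L on such a tuple, with any closed function substituted for the recursive variable. If q is a halt instruction, the body halts. Otherwise, by Lemma 11, it halts iff that function halts on a certain tuple valid at time t+1.

If the machine halts, backward induction on t shows that the program halts.

Conversely, suppose that the program halts in s steps. Define finite unwindings: L₀ = λq.Ω, and L_{i+1} is the body of L with L_i for the recursive variable. The evaluation unfolds L at most s times, so the program also halts with L_{s+1} in place of L. By induction on i, L_i halts on a valid tuple only if the machine halts.

Halting of two-counter machines is Σ⁰₁-complete [14], and halting of programs is recursively enumerable. This proves (b). ∎

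### 4.5 Proof of Corollary 2

Part (a) is unaffected. For (b), every strict edge now points to the outer effect E′ of its profile. In Lemma 10 the marked arrow is therefore the outermost one. So only case 1 of Lemma 8 and Case 1 of Lemma 11 are used, and catch handlers occur only in delay and ifz.

Let v = (E,σ) → w be the strict edge chosen in Lemma 11, with handler type (T,E) ⇒ (U,E′). Then Num = 1 →_{E′} 1. Give the functions L and d the effect E′ in place of ∅. The ↑ in delay can then be omitted. Define

    ifz(V,C,D) = (H ▹ (conv(V) 0; return d_T)); return 0,

where H has the chosen profile, its return clause is C; return d_U, and its σ-clause is D; return d_U.

Lemma 11 now holds with E′ in place of ∅, and the simulation is unchanged. ∎

## 5. Proof of Theorem 3

Let E contain three operations:

* ask, with parameter type 2 and arity 2;
* emit, with parameter type 2 and arity 1;
* sep, with parameter type 1 and arity 1.

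Let H : (1,E) ⇒ (1,E) forward ask and sep, and have the clauses

    return x  ↦ sep(0; z. return 0),
    emit(x;r) ↦ r 0; ask(x; y. emit(y; z. return 0)).

The program is f 0, where

    g = fix g. λz. ask(0; y. case(y; return 0, emit(0; z′. g 0))),
    f = fix f. λz. ask(0; y. case(y; g 0, H ▹ f 0)).

A *trace* is the word read along a finite branch of the effect tree that ends in a return leaf. Its letters are emit(x), sep and (x,y). The letter (x,y) records a call of ask with parameter x and answer y. Let vis(t) be the trace t with its emit letters erased.

**Claim.** The traces of H ▹ C are exactly the words

    vis(t) sep (x_m,y_1) emit(y_1) … (x_1,y_m) emit(y_m),

where t is a trace of C, x_1…x_m is the sequence of bits emitted in t, and y_1,…,y_m are arbitrary bits.

*Proof.* There are four cases.

* If C diverges, neither computation has a trace.
* If C halts, the only trace of H ▹ C is sep.
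* If C reduces to a call of ask or sep, then H ▹ C makes the same call and handles each continuation.
* If C →\* emit(x;y.C′), the traces of H ▹ C are those of H ▹ C′[0/y], followed by (x,b) emit(b) for an arbitrary bit b.

One inclusion follows by induction on the length of t. The other follows by induction on the length of the trace of H ▹ C. ∎

The traces of g 0 are ((0,1) emit(0))^m (0,0), for m ≥ 0. By the claim, the words vis(t), for t a trace of f 0, are exactly

    (0,1)^n (0,0) (0,1)^m (0,0) sep B_1 sep B_2 … sep B_n      (n, m ≥ 0).

Here each B_i is a word of m pairs of bits. Write x⁽ⁱ⁾ and y⁽ⁱ⁾ for its first and second tracks. The only constraints are that x⁽¹⁾ = 0^m and that x⁽ⁱ⁺¹⁾ is the reverse of y⁽ⁱ⁾.

Take a Turing machine with a one-way infinite tape, started on empty input. Encode its configurations, padded with blanks, by a fixed-length binary block code. The sets Init and Halt of initial and halting configurations are regular. The set Step of equal-length pairs of successive configurations is a regular language over pairs of bits.

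Impose the following conditions, with n ≥ 1.

* The word y⁽¹⁾ belongs to Init.
* For odd i ≥ 3, B_i belongs to Step. For even i, its reverse does.
* If n is odd, y⁽ⁿ⁾ belongs to Halt. If n is even, its reverse does.

These conditions define a regular language of traces, computable from the machine.

Let c_i be y⁽ⁱ⁾ for odd i, and its reverse for even i. On a trace of f 0, the conditions say exactly that c_1,…,c_n is a halting computation from the initial configuration. Since m and n are arbitrary, such a trace exists iff the machine halts.

The existence of a trace in a given regular language is effectively expressible in MSO. So the MSO theory of the fixed tree ET(f 0) is undecidable. ∎
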